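\documentclass[12pt]{article}
\usepackage{a4,amssymb,amsmath}

\newtheorem{lem}{Lemma}
\newcommand{\bx}{\hspace*{\fill}$\square$}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\noindent
{\Large \bf Pseudoconvex domains in $\C^2$ with topological boundary are taut}\\
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{{\large Abstract.}} Let $\Omega$ be a bounded pseudoconvex domain
in $\C^n$ lying on one side of a topological hypersurface. We show that
$\Omega$ is taut if $n=2$. We also show that $\Omega$ need not be hyperconvex
if $n\geq 2$ and need not be taut if $n\geq 3$.

\section{Introduction}

A bounded domain $\Omega\subset\C^n$ is called {\em taut} if every locally
uniform limit $f$ of holomorphic maps from the unit disc $\Delta$ to $\Omega$
satisfies either $f(\Delta)\subset\Omega$ or $f(\Delta)\subset b\Omega$. It is
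called {\em hyperconvex} if it carries a negative continuous plurisubharmonic
function which tends to zero at $b\Omega$. Hyperconvex domains are taut, and
taut domains are pseudoconvex.

We say that a domain $\Omega\subset\C^n$ has {\em topological boundary} if
$b\Omega$ is a topological manifold of dimension $2n-1$ and $\Omega$ is the
interior of $\bar\Omega$.

A bounded plane domain with topological boundary is regular for the Dirichlet
problem, and hence hyperconvex. For $n\geq2$, hyperconvexity of bounded
pseudoconvex domains was proved by Diederich and Forn\ae ss [DF1] for
$C^2$-smooth boundaries, by Kerzman and Rosay [KR] for $C^1$-smooth ones, by
Demailly [D] for Lipschitz ones and by Chen [C] for H\"older ones. Recently Wang
and Yang [WY] (see also [Ha]) proved it for all {\em simple} boundaries, i.e.
those which are locally graphs of continuous functions in holomorphic
coordinates. Tautness for this class goes back to [KR]. These results leave the
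following question open.

\vskip0.5cm

{\em Let $\Omega$ be a bounded pseudoconvex domain in $\C^n$ with topological
boundary. Must $\Omega$ be taut? Must it be hyperconvex?}

\vskip0.5cm

We answer both parts in every dimension.

\paragraph{Theorem 1.} {\em
{\rm (i)} Every bounded pseudoconvex domain in $\C^2$ with topological boundary
is taut.

{\rm (ii)} For each $n\geq2$ there is a bounded pseudoconvex domain in $\C^n$
with topological boundary which is not hyperconvex. Its closure is
homeomorphic to a closed ball.

{\rm (iii)} For each $n\geq3$ there is a bounded pseudoconvex domain in $\C^n$
with topological boundary which is not taut.}

\vskip0.5cm

Part (i) comes from a statement valid in all dimensions.

\paragraph{Theorem 2.} {\em Let $\Omega\subset\C^n$, $n\geq2$, be a
pseudoconvex domain with topological boundary, and let $A$ be an irreducible
complex hypersurface in an open subset of $\C^n$. If $A\subset\bar\Omega$, then
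either $A\subset\Omega$ or $A\subset b\Omega$.}

\vskip0.5cm

Nemirovski, Reppekus and Shcherbina [NRS] ask how a hull contained in the
closure of a pseudoconvex domain can meet its boundary. For bounded domains with
simple boundary they prove that the polynomial hull $\hat K$ of a compact set
$K\subset\Omega$ lies in $\Omega$ whenever it lies in $\bar\Omega$. In $\C^2$,
Theorem 2 extends this to topological boundaries when $K$ is a curve. We do not
treat general $K$.

\paragraph{Corollary.} {\em Let $\Omega\subset\C^2$ be a pseudoconvex domain
with topological boundary, and let $K\subset\Omega$ be a compact connected set
of finite length. If $\hat K\subset\bar\Omega$, then $\hat K\subset\Omega$.}

\vskip0.5cm

The examples for parts (ii) and (iii) of Theorem 1 are built in the last
section. The second one also shows that Theorem 2 fails for analytic sets of
codimension two.

\paragraph{Remark.} The known arguments for simple boundaries rely on a local
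holomorphic flow which moves $\bar\Omega$ into $\Omega$. Such a flow exists only
if the boundary is simple (see [NRS, \S2.1]), so they do not apply here. Our argument
resembles the one by which Shcherbina [Sh] proved that continuous functions with
pluripolar graphs are holomorphic. There, smoothness is replaced by a linking
number, which Alexander duality turns into information on a set with no evident
analytic structure. The maximum principle is then applied on this set, after
adding a small multiple of a function equal to $-\infty$ on the exceptional
part, a device which we borrow. In [Sh] the linking number is nonzero and forces a hull to be large. Here
the linking numbers with $A=\{h=0\}$ vanish, and so $\log h$ is single-valued on
the complement of $\Omega$. This makes available $\re(1/\log h)$, the classical
barrier for simply connected plane domains.

\section{Preliminaries}

A {\em $k$-cell} is a space homeomorphic to the closed ball of $\R^k$. A closed
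subset $X$ of an open set $U\subset\C^2$ is called {\em pseudoconcave} if every
point of $U$ has a neighbourhood $V$ such that $V\setminus X$ is pseudoconvex.

In the first two lemmas $\Omega\subset\C^n$ is a domain with topological
boundary, and
\[
G=\C^n\setminus\bar\Omega,\qquad X=\C^n\setminus\Omega=\bar G .
\]
The first lemma is a classical fact of the kind studied in [Wi].

\begin{lem}\label{top}
For every ball $B$ centered at a point $p\in b\Omega$ there is a smaller
concentric ball $B'$ such that

{\rm (a)} each closed curve in $G\cap B'$ is homologous to zero in $G\cap B$;

{\rm (b)} $G\cap B'$ lies in one connected component of $G\cap B$.
\end{lem}

\paragraph{Proof.} Put $M=b\Omega$. Take an open subset $V$ of $M\cap B$ which
contains $p$ and is homeomorphic to $\R^{2n-1}$, and choose $B'$ so that
$M\cap B'\subset V$. Alexander duality [Sp, Ch.~6, \S9] gives isomorphisms
\[
\tilde H_k(B\setminus M,\Z)\cong H_{k+1}(B,B\setminus M,\Z)\cong
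H_c^{2n-1-k}(M\cap B,\Z),
\]
and likewise for $B'$. They commute with the maps induced by $B'\subset B$.
Hence the map $\tilde H_k(B'\setminus M,\Z)\to\tilde H_k(B\setminus M,\Z)$
factors through $H_c^{2n-1-k}(V,\Z)$.

For $k=1$ this group is zero. Since $B\setminus M$ is the disjoint union of the
open sets $G\cap B$ and $\Omega\cap B$, we get (a). For $k=0$ the group is $\Z$,
so $B'\setminus M$ meets at most two components of $B\setminus M$. One of them
lies in $\Omega$, and (b) follows. \bx

\begin{lem}\label{log}
Let $h$ be holomorphic in a ball $B$ centered at $p\in b\Omega$, with no zeros
in $G\cap B$. Then, for a smaller concentric ball $B'$, there is a continuous
function $F$ on $(X\cap B')\setminus\{h=0\}$ such that $e^F=h$.
\end{lem}

\paragraph{Proof.} Take $B'$ from Lemma \ref{top}. By (a), the increment of
$\arg h$ along any closed curve in $G\cap B'$ is zero. In other words, such
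curves do not link $\{h=0\}$. Therefore $\log h$ has a continuous branch $F$ on
$G\cap B'$.

Let $q\in b\Omega\cap B'$ and $h(q)\neq0$. Choose a holomorphic branch $F_q$ of
$\log h$ in a ball $B_q\subset B'$ centered at $q$. The difference $F-F_q$ is
locally constant on $G\cap B_q$. By (b), applied at $q$, it is constant on
$G\cap B'_q$ for a smaller ball $B'_q$. So $F$ extends continuously to
$X\cap B'_q$. These extensions agree, because $G$ is dense in $X$. \bx

\vskip0.5cm

The next statement is the well-known local maximum property of pseudoconcave
sets (see [S\l]). We recall the short argument.

\begin{lem}\label{max}
If $X$ is pseudoconcave in $U\subset\C^2$, then a smooth strictly
plurisubharmonic function cannot have a local maximum on $X$.
\end{lem}

\paragraph{Proof.} Suppose there is such a maximum at $q$. Taylor's formula
gives a holomorphic polynomial $P$ with $P(q)=0$, a constant $c>0$ and a ball
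$B$ centered at $q$ such that $\re P(x)\leq-c|x-q|^2$ on $X\cap\bar B$. If
$P\equiv0$, then $X\cap\bar B=\{q\}$, and we replace $P$ by a nonconstant affine
function vanishing at $q$. The curves $\{P=t\}\cap\bar B$, $t>0$, do not meet
$X$. Their boundaries stay at a fixed distance from $X$, and the curves come
arbitrarily close to $q$ as $t\to0$. This contradicts the continuity principle.
\bx

\begin{lem}\label{zero}
Let $X$ be pseudoconcave in $U\subset\C^2$, let $h$ be holomorphic in $U$ with
$|h|<1$, and put $E=X\cap\{h=0\}$. Assume that $\log h$ has a continuous branch
$F$ on $X\setminus E$. Then a smooth plurisubharmonic function cannot have a
strict local maximum on $E$. In particular, $E$ has no isolated points.
\end{lem}

\paragraph{Proof.} Suppose that $\psi$ has a strict local maximum on $E$ at $p$,
with $\psi(p)=0$. Let $B$ be a small ball centered at $p$, so that $\psi<0$ on
$E\cap bB$. Adding a small multiple of $|x-p|^2$, we keep this inequality and
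make $\psi$ strictly plurisubharmonic. If $X$ coincides with $E$ near $p$, then,
for $B$ small enough, $\psi$ attains its maximum over $X\cap\bar B$ inside $B$,
contrary to Lemma \ref{max}. So $p$ is a limit point of $X\setminus E$.

Define $\chi=\re(1/F)$ on $X\setminus E$ and $\chi=0$ on $E$. Since
$\re F=\log|h|$ is negative and tends to $-\infty$ at $E$, the function $\chi$
is continuous on $X$ and negative off $E$. By compactness there are $N,c>0$ such
that
\[
\psi+N\chi\leq-2c\quad\mbox{on } X\cap bB .
\]
As $\psi+N\chi$ vanishes at $p$, it exceeds $-c$ at some point
$q\in(X\setminus E)\cap B$. For small $\varepsilon>0$ the upper semicontinuous
function
\[
\Psi=\psi+N\chi+\varepsilon\log|h|
\]
satisfies $\Psi(q)>-2c$. On the other hand, $\Psi\leq-2c$ on $X\cap bB$ and
$\Psi=-\infty$ on $E$. Thus $\Psi$ attains its maximum over $X\cap\bar B$ at a
point of $(X\setminus E)\cap B$. Near this point $F$ coincides on $X$ with a
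holomorphic branch of $\log h$. Hence $\Psi$ is there the restriction of a
smooth strictly plurisubharmonic function, which Lemma \ref{max} forbids. \bx

\section{Proof of Theorem 2, Theorem 1\,(i) and Corollary}

\paragraph{Proof of Theorem 2.} Put $X=\C^n\setminus\Omega$ and
$E=A\cap b\Omega=A\cap X$. Near a point $p\in E$ write $A=\{h=0\}$, where $h$ is
holomorphic and $|h|<1$. Since $A\subset\bar\Omega$, Lemma \ref{log} gives a
continuous branch of $\log h$ on $X\setminus E$ near $p$. If $\Pi$ is a complex
$2$-plane in any holomorphic coordinates at $p$, then $X\cap\Pi$ is
pseudoconcave in $\Pi$. So Lemma \ref{zero} applies to $E\cap\Pi$ in a
neighbourhood of $p$.

\paragraph{{\it 1. Regular points.}} We claim that $E$ is open in $A$ at each
regular point $p\in E$ of $A$. Choose coordinates at $p$ in which $A=\{w=0\}$.
If the claim fails, there is a point $a\in A\setminus E$ as close to $p$ as we
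wish. Let $L\subset\{w=0\}$ be the complex line through $a$ and $p$, with affine
coordinate $z$, and let $\Pi=L\times\C_w$. Take a point $p'\in E\cap L$ nearest
to $a$, and let $a'$ be the midpoint of $a$ and $p'$. The function
$-\log|z-a'|$ is pluriharmonic near $p'$ in $\Pi$ and has a strict maximum on
$E\cap\Pi$ at $p'$. This contradicts Lemma \ref{zero} and proves the claim.

The regular part of $A$ is connected and dense in $A$. Therefore either
$A\subset b\Omega$, or $E$ is contained in the singular set of $A$.

\paragraph{{\it 2. Singular points.}} Assume that the second possibility holds
and that $p\in E$. The singular set of $A$ has codimension at least two in
$\C^n$, so $p$ is an isolated point of its intersection with a suitable
$2$-plane $\Pi$. Then $p$ is isolated in $E\cap\Pi$, again contrary to Lemma
\ref{zero}. Hence $E=\emptyset$, that is, $A\subset\Omega$. \bx

\paragraph{Proof of Theorem 1\,(i).} Let $f:\Delta\to\bar\Omega\subset\C^2$ be a
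nonconstant holomorphic map. Each point of $\Delta$ has a connected
neighbourhood which $f$ maps properly onto an irreducible curve in a small ball.
By Theorem 2, this curve lies in $\Omega$ or in $b\Omega$. Thus the sets
$f^{-1}(\Omega)$ and $f^{-1}(b\Omega)$ are both open, and one of them is the
whole of $\Delta$. \bx

\paragraph{Proof of Corollary.} By Alexander's theorem [A], $\hat K\setminus K$
is empty or a purely one-dimensional analytic subset of $\C^2\setminus K$. Each
of its irreducible components is bounded and cannot be compact. It therefore
accumulates at $K$, and so meets $\Omega$. By Theorem 2 it lies in $\Omega$. \bx

\section{Examples}

We construct a domain $\Omega_1\subset\C^2$ which is not hyperconvex and a
domain $\Omega_2\subset\C^3$ which is not taut. Each of them is the interior of
a compact topological manifold with boundary, and $\bar\Omega_1$ is a $4$-cell.
Their products with polydiscs give parts (ii) and (iii) of Theorem 1.

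The domain $\Omega_1$ will contain, as a closed subset of a slice, a disc from
which the origin and a sequence of tiny holes tending to it have been removed.
Such plane domains are familiar from [Z]. To make the topology trivial, we span
a small disc across each of a sequence of loops around the origin. This is done
with the block below, which is modelled on the examples of Wermer [W] and
H\"ormander and Wermer [HW].

Call a compact set {\em admissible} if, near each of its points, it is given by
finitely many inequalities $\varphi_i\leq0$ with plurisubharmonic $\varphi_i$.
The interior of an intersection of pseudoconvex open sets is pseudoconvex.
Hence so is the interior of an admissible set.

\begin{lem}\label{block}
For each $\rho\in(0,\frac12)$ there are an admissible $4$-cell
$W\subset\{|\xi|\leq5\}\subset\C^2_{\xi,\omega}$ and harmonic functions
$\psi_\pm$ on $\C_\xi\setminus\{0\}$, depending only on $|\xi|$, such that

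{\rm (a)} $W\cap\{\rho\leq|\xi|\leq\frac52,\ |\omega|\leq\frac1{10}\}=
\{2\leq|\xi|\leq\frac52,\ |\omega|\leq e^{-\psi_-}\}$, and $\psi_->\log10$ for
$\frac32\leq|\xi|\leq\frac52$;

{\rm (b)} $W\cap\{|\xi|\geq\frac92\}=\{\frac92\leq|\xi|\leq5,\
|\omega|\leq e^{-\psi_+}\}$, and $\psi_+$ increases with $|\xi|$;

{\rm (c)} the annulus $\{2<|\xi|<5,\ \omega=0\}$ lies in the interior of $W$.
\end{lem}

\paragraph{Proof.} On $\C^2_{\xi,\eta}$ put $\tau=t+is=1+\xi\eta$ and
$\sigma=e^{2\pi i\tau}-1$. Consider the entire map
\[
\Phi(\xi,\eta)=(\xi,\omega),\qquad \omega=\frac{\eta\,\sigma}{\tau-1}.
\]
One has $\xi\omega=\sigma$ and $\partial\omega/\partial\eta=2\pi ie^{2\pi
i\tau}$, so $\Phi$ is locally biholomorphic.

Fix $\Lambda$ with $5e^{-\Lambda}<\rho$ and a smooth function
$\theta(t)\in[0,1]$ equal to $0$ for $t\leq\frac14$ and to $1$ for
$t\geq\frac34$. On the rectangle $-\frac18\leq t\leq\frac98$, $|s|\leq\frac18$
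define
\begin{align*}
\lambda&=\log|\sigma|-\theta\log|\tau-1|,\qquad
\gamma=C\,\max\{t-\tfrac18,0\}^3s^2,\\
\alpha&=\Lambda\theta-\log4+\gamma+\varepsilon\lambda,\\
\beta&=-\Lambda\theta+\log3-(1-\theta)\log|\tau-1|+\gamma+\varepsilon\lambda .
\end{align*}
The function $\lambda$ is smooth except for a logarithmic pole at $\tau=0$. The
Laplacian of $\gamma$ is at least $2C\max\{t-\frac18,0\}^3$. All other terms are
subharmonic outside the strip $\frac14\leq t\leq\frac34$ and have bounded
Laplacians in it. We can thus fix $C$ so that $\alpha$ and $\beta$ are
subharmonic for all $\varepsilon\in(0,1]$.

Next choose $d\in(0,\frac18)$ so small that on the rectangle
$Q=\{-d\leq t\leq1+d,\ |s|\leq d\}$ one has $\gamma\leq\frac1{100}$, and also
$|\sigma|>\frac12$ whenever $\frac18\leq t\leq\frac34$. Put $U=\{|\tau|<d\}$.
Finally, take $\varepsilon$ so small that
\begin{equation}\label{eps}
\varepsilon\lambda\leq\tfrac1{100}\ \mbox{ on } Q,\qquad
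\varepsilon\lambda\geq-\tfrac1{100}\ \mbox{ on } Q\setminus U,\qquad
(\tfrac56)^{1/\varepsilon}<\tfrac1{10}.
\end{equation}
Let $r_1=\min\{5,e^{-\alpha}\}$ on $Q$. Let $r_2=e^{-\beta}$ on $Q\setminus U$
and $r_2=\min\{\frac12|\tau-1|,e^{-\beta}\}$ on $U$. By (\ref{eps}), both
functions are positive and continuous on $Q$. Set
\[
W'=\{(\xi,\eta):\ \tau\in Q,\ |\xi|\leq r_1(\tau),\ |\eta|\leq r_2(\tau)\},
\qquad W=\Phi(W').
\]
The set $W'$ is admissible, since $\alpha$ and $\beta$ are subharmonic and the
additional condition over $U$ just says that $|\xi|\geq2$.

For $\tau\in Q$ with $t\leq\frac18$ the inequalities defining $W'$ read
\begin{equation}\label{start}
\max\{2,\,3|\sigma|^\varepsilon\}\leq|\xi|\leq\min\{5,\,4|\sigma|^{-\varepsilon}\}.
\end{equation}
If in addition $\tau\notin U$, they imply $\frac52<|\xi|<\frac92$. At points of
$W'$ with $\frac18\leq t\leq\frac34$ one has $|\xi|<\frac92$, and hence
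$|\omega|>\frac19$. At points with $t\geq\frac34$ one has $|\xi|<\rho$.

It follows that $\Phi$ is injective on $W'$. Indeed, $\Phi$ is injective on the
line $\xi=0$. Two distinct points with $\xi\neq0$ and the same image would have
values of $\tau$ differing by $1$. Then $|\xi|\geq2$ at one of them and
$|\xi|<\rho$ at the other, which is impossible. So $W$ is admissible and
homeomorphic to $W'$.

By (\ref{eps}), the image $\sigma(U)$ contains the disc
$\{|\sigma|^\varepsilon<e^{-1/100}\}$. Therefore (\ref{start}) and the estimates
following it give (a), (b) and (c), with
\[
e^{-\psi_-}=|\xi|^{-1}(|\xi|/3)^{1/\varepsilon},\qquad
e^{-\psi_+}=|\xi|^{-1}(4/|\xi|)^{1/\varepsilon}.
\]

It remains to see that $W'$ is a $4$-cell. We have $r_1r_2>|\tau-1|$ on $Q$.
Over $U$ this follows from (\ref{eps}) and (\ref{start}). Elsewhere
$r_1r_2\geq\frac43e^{-1/25}|\tau-1|^{1-\theta}$, and $|\tau-1|<1$ wherever
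$\theta>0$. The pair $(\tau,\mu)$, where $\mu=|\xi|^2-|\eta|^2$, determines
$|\xi|$ and $|\eta|$, and
\[
W'=\{\tau\in Q,\ \mu_-(\tau)\leq\mu\leq\mu_+(\tau)\},\qquad
\mu_+=r_1^2-\frac{|\tau-1|^2}{r_1^2},\quad
\mu_-=\frac{|\tau-1|^2}{r_2^2}-r_2^2 .
\]
Here $\mu_-<\mu_+$ and $\mu_-(1)<0<\mu_+(1)$. Choose a continuous function
$\mu_0$ strictly between $\mu_-$ and $\mu_+$ with $\mu_0(1)=0$. For each $\tau$
change $\mu$ by the piecewise affine map sending $\mu_-,\mu_0,\mu_+$ to
$-1,0,1$, and keep the arguments of the nonzero coordinates among $\xi,\eta$.
This is a homeomorphism of $W'$ onto $\{\tau\in Q,\ |\mu|\leq1\}$. The last set
is the preimage of a convex body, containing the origin in its interior, under
the proper homogeneous map $(\xi\eta,\mu)$. So it is radially homeomorphic to a
ball. \bx

\paragraph{Construction of the domain $\Omega_1$.} For $k\geq1$ put
\[
a_k=20^{-k},\qquad \xi_k=(z-a_k)/a_k,\qquad \rho_k=a_k^{4^k}.
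\]
Observe that the disc $\{|\xi_{k+1}|\leq6\}$ contains the origin and lies in the
annulus $\{\frac12<|\xi_k|<\frac32\}$. Let $W_k\subset\C^2_{z,w}$ be the block of
Lemma \ref{block} for $\rho=\rho_k$, placed by means of the coordinates
$\xi=\xi_k$, $\omega=w/\kappa_k$. Here $\kappa_1=1$, and
$\kappa_{k+1}\in(0,\kappa_k/2)$ is chosen so that
$W_{k+1}\subset\{|w|<\kappa_k/10\}$.

Consider the disc with two holes
\[
P_k=\{z:\ \rho_k\leq|\xi_k|\leq2,\ |\xi_{k+1}|\geq5\}
\]
and its disjoint collars $\{\frac32\leq|\xi_k|\leq2\}$ and
$\{5\leq|\xi_{k+1}|\leq6\}$. Define a harmonic function $\psi_k$ on the collars
as follows. On the first one it is $\psi_-(\xi_k)-\log\kappa_k$, with $\psi_-$
taken from the $k$-th block. On the second one it is
$\psi_+(\xi_{k+1})-\log\kappa_{k+1}$, with $\psi_+$ taken from the $(k+1)$-st
block. Then $e^{-\psi_k}<\kappa_k/10$ on both collars.

Let $H_k$ be the harmonic measure in $P_k$ of the circle $\{|\xi_k|=\rho_k\}$.
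Choose $M_k$ so large that $M_kH_k>\psi_k$ on the circles
$\{|\xi_k|=\frac32\}$ and $\{|\xi_{k+1}|=6\}$, and that
$e^{-M_kH_k}<\kappa_k/10$ outside the collars. Put
$\varphi_k=\max\{M_kH_k,\psi_k\}$ on the collars and $\varphi_k=M_kH_k$ on the
rest of $P_k$. This function is continuous and subharmonic. It equals $\psi_k$
near the circles $\{|\xi_k|=2\}$ and $\{|\xi_{k+1}|=5\}$, and it extends
harmonically across the third boundary circle. Define
\[
T_k=\{(z,w):\ z\in P_k,\ |w|\leq e^{-\varphi_k(z)}\},\qquad
Y=\{0\}\cup\bigcup_{k\geq1}(W_k\cup T_k),
\]
and let $\Omega_1$ be the interior of $Y$.

The tube $T_k$ lies in $\{|w|<\kappa_k/10\}$. All the sets $W_j$, $T_j$ with
$j>k$ lie in $\{\frac12<|\xi_k|<\frac32,\ |w|<\kappa_k/10\}$, which is disjoint
from $W_k$ by Lemma \ref{block}(a). Consequently, only neighbours in the
sequence $W_1,T_1,W_2,T_2,\ldots$ intersect. Namely, $T_k$ meets $W_k$ in its
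part over $\{|\xi_k|=2\}$, and meets $W_{k+1}$ in its part over
$\{|\xi_{k+1}|=5\}$. Near each of these intersections the union is given by the
single inequality $\log|w|+\psi_k\leq0$, where $\psi_k$ is continued
harmonically. The sets of the sequence converge to the origin and do not contain
it.

\paragraph{Claim 1.} {\em The set $Y$ is a $4$-cell, and the origin lies on its
boundary.}

\paragraph{Proof.} Take a smooth arc in $P_k$ which joins two points of
$\{|\xi_k|=\rho_k\}$ transversally and separates the other two boundary circles.
It cuts $P_k$ into two closed annuli. Accordingly, $T_k$ splits into a part
$T_k'$ adjacent to $W_k$ and a part $T_k''$ adjacent to $W_{k+1}$. Each part is
the product of an annulus and a disc, and they meet in the $3$-cell $D_k$ lying
over the arc.

Put $B_k=T_{k-1}''\cup W_k\cup T_k'$, where $T_0''=\emptyset$. Stretching the two
tubes described in Lemma \ref{block}(a),(b) over the adjacent annuli, we get a
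homeomorphism of $W_k$ onto $B_k$. Thus $B_k$ is a $4$-cell. Its boundary sphere
contains the disjoint $3$-cells $D_{k-1}$ and $D_k$, whose boundaries are
bicollared. (For $D_0$ take a similar cell over an arc of $\{|\xi_1|=5\}$.) The
Schoenflies and annulus theorems in dimension three (see [M]), followed by
coning, give a homeomorphism
\[
(B_k,\,D_{k-1},\,D_k)\cong(I^3\times[k-1,k],\ I^3\times\{k-1\},\ I^3\times\{k\}),
\qquad I=[0,1].
\]
Composing successively with homeomorphisms of the factor $I^3$, we make these
maps agree on the cells $D_k$. Hence $Y\setminus\{0\}\cong I^3\times[0,\infty)$.
Its one-point compactification $Y$ is the cone over $I^3$ with vertex at the
origin. \bx

\vskip0.3cm

By invariance of domain, $\Omega_1$ is a domain with topological boundary,
$\bar\Omega_1=Y$ and $0\in b\Omega_1$.

\paragraph{Claim 2.} {\em The domain $\Omega_1$ is pseudoconvex and is not
hyperconvex.}

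\paragraph{Proof.} The sets $W_1\cup T_1\cup\ldots\cup T_{k-1}\cup W_k$ are
admissible, and their interiors increase to $\Omega_1$. Therefore $\Omega_1$ is
pseudoconvex.

By construction, $\Omega_1$ contains $Z\times\{0\}$, where
\[
Z=\{z\neq0:\ |\xi_1|<4,\ |\xi_k|>\rho_k\mbox{ for all }k\},
\]
and also the circle $\{|\xi_1|=4,\ w=0\}$. Let $u$ be any negative
plurisubharmonic function on $\Omega_1$. Then $u\leq-c$ on this circle for some
$c>0$. The function
\[
g(z)=\sum_{k\geq1}\frac{\log|z-a_k|}{\log(1/(\rho_ka_k))}
\]
is subharmonic and negative near $\bar Z$. It satisfies $g\leq-1$ on each circle
$\{|\xi_k|=\rho_k\}$, and $g(0)=-\sum_k(4^k+1)^{-1}>-\frac13$. So the subharmonic
function $u(z,0)+c(1+g(z))$ is bounded above on $Z$ and has nonpositive upper
limits at all points of $bZ\setminus\{0\}$. It is therefore nonpositive on $Z$.

Small negative numbers $z$ belong to $Z$ and satisfy $g(z)\geq g(0)$. For them we
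get $u(z,0)\leq-2c/3$. Thus $u$ does not tend to zero at the boundary point $0$.
\bx

\vskip0.5cm

We turn to the second example. It is a Hartogs domain whose radius jumps at one
point of the base, as in the usual non-taut examples (cf. [KR]). To keep the
boundary a manifold, the radius will be large along an arc ending at this point.
This is possible because an arc in $\C^2$ can be thin at its endpoint, as
Sadullaev [Sa] observed. Our use of rapidly oscillating functions follows the
constructions of pluripolar curves in [DF2] and [E]. The additional requirement
here is monotonicity along the arc.

Write $\zeta=t+is$ and put $S=\{|t|<1,\ |s|<1\}$ and
$D=S\times\Delta\subset\C^2_{\zeta,w}$.

\begin{lem}\label{trench}
Let $\Gamma:\bar S\to\C$ be continuous and let $0<\delta<1$. Then there are a
continuous function $\Gamma':\bar S\to\C$ with $|\Gamma'-\Gamma|<\delta$, a
continuous function $v$ on $\bar D$ which is plurisubharmonic in $D$, and a
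continuous function $m:\bar S\times\C_y\to[-1,0]$ such that

{\rm (a)} $m$ is nonincreasing in $t$;

{\rm (b)} $m=0$ if $t\leq0$, or $|s|\geq\delta$, or $|y|\geq\delta$;

{\rm (c)} $m=-1$ if $t\geq\delta$, $s=0$ and $y=0$;

{\rm (d)} $|v(\zeta,w)-m(\zeta,w-\Gamma'(\zeta))|<3\delta$ on $\bar D$.
\end{lem}

\paragraph{Proof.} Let $\chi(t)$ be a smooth nondecreasing function equal to $0$
for $t\leq0$ and to $1$ for $t\geq\delta$. Take $C>0$ such that
$q=Cs^2-\chi(t)-2\delta$ is subharmonic. By the Weierstrass theorem and
continuity, there are a polynomial $g_0(\zeta)$ and a number $d\in(0,\delta)$
such that $Cd^2<\delta$ and $|g_0-\Gamma|<\delta/2$ for $|s|\leq d$. For a large
integer $N$ put $g=g_0+e^{-Nd}\cos N\zeta$ and
\begin{align*}
\tilde v(\zeta,w)&=\max\Big\{\frac{\log|w-g|}{N^2},\ \frac{\log|w-g_0|}{Nd},\ -1\Big\},\\
\tilde m(s,y)&=\min\Big\{0,\ \max\Big\{\frac{\log(|y|/\delta)}{N^2},\
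\frac{|s|}{d}-1\Big\}\Big\}.
\end{align*}
The function $\tilde v$ is continuous and plurisubharmonic. We claim that,
uniformly on $\bar D$,
\begin{equation}\label{approx}
\tilde v(\zeta,w)=\tilde m(s,w-g(\zeta))+o(1)\qquad\mbox{as }N\to\infty .
\end{equation}
On $\bar D$ one has $|w-g_0|=O(1)$ and $|w-g|=O(e^N)$, so $\tilde v\leq o(1)$. If
$|w-g|\geq e^{-Nd}$, then both $\tilde v$ and $\tilde m$ are at least $-d/N$, and
(\ref{approx}) holds. If $|w-g|<e^{-Nd}$, then $e^{Nd}|w-g_0|$ differs from
$|\cos N\zeta|$ by less than $1$. Since
$\sinh N|s|\leq|\cos N\zeta|\leq\cosh Ns$, we get
\[
\max\Big\{\frac{\log|w-g_0|}{Nd},\ -1\Big\}=\frac{|s|}{d}-1+o(1).
\]
Together with $\tilde v\leq o(1)$, this gives (\ref{approx}) in the second case.

Let $\theta(s)\in[0,1]$ be continuous, equal to $1$ for $|s|\leq(1-\delta)d$ and
to $0$ for $|s|\geq(1-\delta/2)d$. Define $\Gamma'=\Gamma+\theta\,(g-\Gamma)$. On
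the support of $\theta$ one has $|g-g_0|\leq e^{-Nd\delta/2}$, so
$|\Gamma'-\Gamma|<\delta$ for large $N$. Where $\theta\neq1$, the function
$\tilde m$ takes values in $[-\delta,0]$ for every $y$. Hence
\begin{equation}\label{approx2}
|\tilde v(\zeta,w)-\tilde m(s,w-\Gamma'(\zeta))|\leq\delta+o(1).
\end{equation}

For $|s|\leq d$ one has $q<-\delta$ and $|q+\chi|\leq2\delta$. For $|s|\geq d$
one has $\tilde m=0$, and so $\tilde v=o(1)$ by (\ref{approx}). Therefore, for
large $N$, the function $v$ equal to $\max\{\tilde v,q\}$ for $|s|\leq d$ and to
$\tilde v$ for $|s|\geq d$ is continuous and plurisubharmonic. The function
$m=\max\{\tilde m(s,y),-\chi(t)\}$ satisfies (a), (b) and (c), and (d) follows
from (\ref{approx2}). \bx

\paragraph{Construction of the domain $\Omega_2$.} Start with $\Gamma_0=0$ and
apply Lemma \ref{trench} successively to $\Gamma_{j-1}$ and
$\delta_j\leq4^{-j}$. This produces functions $\Gamma_j$, $v_j$, $m_j$. The
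functions $\Gamma_j$ converge uniformly to a continuous function $\Gamma$ with
$|\Gamma|\leq\frac13$. Each $m_j$ is uniformly continuous. So, choosing the
$\delta_j$ to decrease fast enough, we can ensure that for all $j$
\[
|v_j(\zeta,w)-m_j(\zeta,y)|<4\delta_j\quad\mbox{on }\bar D,\qquad\mbox{where }
y=w-\Gamma(\zeta).
\]
We use $(t,s,y)$ as topological coordinates on $\bar D$. Let $x_0\in D$ be their
origin, and let $J=\{t>0,\ s=0,\ y=0\}$.

The function $M=\sum_jm_j$ is upper semicontinuous and nonincreasing in $t$. It
vanishes for $t\leq0$ and equals $-\infty$ on $J$. Outside $J\cup\{x_0\}$ the sum
is locally finite. Thus $M:\bar D\setminus\{x_0\}\to[-\infty,0]$ is continuous.
The function $V=\sum_jv_j$ is plurisubharmonic in $D$, because $v_j<4\delta_j$.
It has the form $V=M+R$ with $R$ continuous on $\bar D$. Define
\[
u=\max\{V-R(x_0),\,-1\},\qquad u_0=\max\{M,\,-1\},
\]
\[
\Omega_2=\{(x,z)\in D\times\C:\ |z|<e^{-u(x)}\}.
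\]
Since $u$ is plurisubharmonic and bounded, $\Omega_2$ is a bounded pseudoconvex
domain in $\C^3$.

\paragraph{Claim 3.} {\em The set $\bar\Omega_2$ is a topological manifold with
boundary, and $\Omega_2$ is its interior.}

\paragraph{Proof.} Both $u$ and $u_0$ are continuous on
$\bar D\setminus\{x_0\}$, and $|u-u_0|\leq|R-R(x_0)|$. So $u-u_0$ is continuous
on all of $\bar D$. The map $(x,z)\mapsto(x,ze^{u-u_0})$ is then a homeomorphism
of $\bar D\times\C$. It takes $\Omega_2$ to the open set
$\Omega'=\{x\in D,\ |z|<e^{-u_0(x)}\}$, and it suffices to consider $\Omega'$.

Over $\bar D\setminus\{x_0\}$ the closure of $\Omega'$ is a disc bundle with
continuous positive radius, so the assertion holds there. Let $p=(x_0,z_0)$ be a
boundary point of $\Omega'$. Then $1\leq|z_0|\leq e$. Near $p$ use the
coordinates $t,s,y$, $r=\log|z|$ and $\arg z$, in which
$\Omega'=\{r+u_0<0\}$.

For small $c>0$, the translation $(t,r)\mapsto(t+c,r-c)$ sends every point of
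$\bar\Omega'$ near $p$ into $\Omega'$. For a point over $x\neq x_0$ this holds
because $u_0$ is continuous at $x$ and nonincreasing in $t$. For a point over
$x_0$ it holds because $r\leq1$ and $u_0=-1$ on $J$.

In particular, the short segment through $p$ in this direction starts outside
$\bar\Omega'$ and ends in $\Omega'$. The same is true of all nearby parallel
segments, and each of them meets $b\Omega'$ exactly once. As $b\Omega'$ is
closed, the point of intersection depends continuously on the segment. Thus, in
these coordinates, $\Omega'$ is near $p$ the region on one side of a continuous
graph. \bx

\paragraph{Claim 4.} {\em The domain $\Omega_2$ is not taut.}

\paragraph{Proof.} Take points $x_j\in J\cap D$ tending to $x_0$. Since
$u(x_j)=-1$, the holomorphic maps $f_j(\lambda)=(x_j,e\lambda)$ send $\Delta$
into $\Omega_2$. They converge to $f(\lambda)=(x_0,e\lambda)$. Since $u(x_0)=0$,
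the point $f(\lambda)$ lies in $\Omega_2$ for $|\lambda|<1/e$ and in $b\Omega_2$
for $1/e\leq|\lambda|<1$. \bx

\vskip0.3cm

Claims 1 and 2 prove part (ii) of Theorem 1, and Claims 3 and 4 prove part
(iii).

\end{document}
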